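\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newcommand{\PP}{{\mathbf P}}
\newcommand{\EE}{{\mathbf E}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Many Greedy Cleaners: a Short Proof via Traps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Foss and Mountford studied $N^\alpha$ greedy workers who remove Poisson dust from $N$ halflines glued at the origin. They showed that the workers stop changing halflines by time $N^{1-\alpha+o(1)}$, and that $\alpha=2/3$ is the threshold for two of them to end up on the same halfline. We give a short self-contained proof. Waiting times are attached to the dust instead of the workers, after which the argument is mostly counting. The same proof gives the threshold $(2m-2)/(2m-1)$ for $m$ workers, for which only a sketch was available.
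\end{abstract}

\section{Introduction}

In a greedy cleaning model, a worker repeatedly jumps to the nearest point of a random set of ``dust particles'' and removes it. Bordenave, Foss and Last \cite{BFL} survey the questions that this rule raises.

A single worker in homogeneous Poisson dust on the real line eventually settles on one direction and leaves a halfline uncleaned. Gabrysch \cite{G1} found the law of the number of particles it removes in the other direction. The outcome may change if the dust is inhomogeneous \cite{GT}, lies on two lines \cite{G2}, or sometimes needs a second visit \cite{RST}. In the related greedy service models new particles keep arriving; see \cite{FRS} for the line and \cite{RS} for the circle.

Foss and Mountford \cite{FM} placed $N^\alpha$ workers on a star of $N$ halflines. Each worker crosses the origin many times before escaping along one halfline. They bounded the time this takes, and found the threshold in $\alpha$ above which two workers escape together. Their proof, the only one we know of, follows the process in time, controlling the conditional law of the remaining dust and the rate of crossings of the origin.

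This paper gives a proof that needs neither of these controls. We let each particle carry the time that its cleaner will spend on it. Certain halflines are then \emph{traps}: their own particles force them to retain a given number of workers. Different halflines are traps independently, and the theorem follows from three observations.
\begin{itemize}
\item The workers cannot enter more traps than there are workers. This bounds the radius of the cleaned region around the origin, and a local version bounds the time of the last crossing.
\item If the crossings end by time $T$, there are only about $T$ places where this radius can linger for a unit of time before then. Everywhere else, $m$ tightly packed particles at the start of a halfline, each with waiting time above $1$, collect $m$ workers.
\item The radius cannot grow quickly, so a worker can join another one only at a very short gap between particles.
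\end{itemize}

We use no result of \cite{FM}, but we owe several ideas to it: the scale of the cleaned region, the role of short gaps, the polylogarithmic cut-off in Lemma~\ref{regular}, and the geometrically growing intervals of Section~\ref{aux}. Attaching service times to customers is standard in queueing theory, and storing randomness at sites is familiar from \cite{DF}. Step 2 of Section~\ref{exist} is the classical optional skipping argument \cite{D}.

Section~\ref{model} states the results, and Section~\ref{prelim} introduces the traps. Section~\ref{times} bounds the cleaned region and the time of the last crossing. Sections~\ref{exist} and~\ref{nonexist} treat the two sides of the threshold. Two computations for a single halfline are left to Section~\ref{aux}.

\section{The Model and the Main Results}\label{model}

Glue $N$ halflines at the origin, and call the distance of a point from the origin its \emph{height}. Points of heights $x$ and $y$ are at distance $|x-y|$ if they share a halfline, and $x+y$ if they do not. The halflines carry independent rate-1 Poisson processes of particles.

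Fix $\alpha\in(0,1)$ and start $n=\lfloor N^\alpha\rfloor$ workers at the origin, with independent rate-1 Poisson clocks. At each ring of its clock, a worker jumps to the nearest remaining particle and removes it. A jump from one particle to another is an \emph{advance} if they share a halfline, and a \emph{skip} otherwise.

Write $\sigma_x$ for the first time that a skip lands at height at least $x$, and $\theta_N$ for the time of the last skip ($0$ if there is none). For $m\ge2$, let $A_m$ be the event that, from some time on, no halfline carries $m$ or more workers. All limits are taken as $N\to\infty$.

\begin{thm}[Foss and Mountford]\label{th1}
(I) For all $\alpha\in(0,1)$, $x>0$ and $\eps>0$,
\[
\PP(\sigma_x=\infty)\to1\qquad\text{and}\qquad \PP(\theta_N\le N^{1-\alpha+\eps})\to1 .
\]
(II) $\PP(A_2)\to0$ for $\alpha\in(2/3,1)$.\\
(III) $\PP(A_2)\to1$ for $\alpha\in(0,2/3)$.
\end{thm}

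Parts (II) and (III) are the case $m=2$ of the next theorem, whose proof is sketched in \cite{FM}. We treat all $m$ at once.

\begin{thm}\label{th2}
Fix $m\ge2$ and put $\alpha_m=(2m-2)/(2m-1)$.\\
(I) $\PP(A_m)\to0$ for $\alpha\in(\alpha_m,1)$.\\
(II) $\PP(A_m)\to1$ for $\alpha\in(0,\alpha_m)$.
\end{thm}

\section{Preliminaries}\label{prelim}

Throughout, $N$ is large, and ``whp'' means with probability tending to one. Put
\[
\beta=1-\alpha,\qquad Y=\log^3N,\qquad B=4Y,\qquad r_\gamma=2^{-\sqrt{2\gamma\log_2N}}\quad(\gamma>0).
\]
Note that $r_\gamma\to0$, while $r_\gamma=N^{-o(1)}$. From now on, $\eps$ is a constant with $0<2\eps<\min(\alpha,\beta)$.

We use two standard facts. By Chernoff's bound, a binomial or Poisson variable of mean $\mu$ falls outside $[\mu/2,2\mu]$ with probability at most $2e^{-\mu/8}$. So, given at most $N$ such variables with means above a fixed positive power of $N$, whp all are within a factor $2$ of their means. By Mecke's formula \cite[Chapter 4]{LP}, if $\Pi$ is a Poisson process of intensity $\nu$ and $f\ge0$ is measurable, then $\EE\sum_{z\in\Pi}f(z,\Pi\setminus\{z\})=\int\EE f(z,\Pi)\,\nu(dz)$.

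\textbf{Marks.} Give each particle an independent exponential \emph{mark} $\tau$ of mean $1$. The pairs $(x,\tau)$ of heights and marks on the $N$ halflines form independent Poisson processes of intensity $e^{-\tau}dx\,d\tau$. Let each worker wait an independent exponential time of mean $1$ at the origin, and afterwards stay at each particle it removes for a time equal to the mark. Given the positions, the choice of the next particle to be removed depends only on waiting times already read. Hence every jump starts a fresh exponential waiting time, and the process has the law described in Section~\ref{model}. We discard the null event on which heights, distances or jump times tie, or jump times accumulate.

Unless we say ``remaining'', counts of particles refer to the initial configuration. Call a particle \emph{long} if its mark exceeds $1$. In a time interval of length $s$, a worker removes at most $s+1$ long particles.

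\textbf{The dynamics.} Let $\rho_t$ be the least height of a remaining particle at time $t$. It is nondecreasing and right-continuous; put $R=\lim_{t\to\infty}\rho_t$. An \emph{entry} is a skip or a jump from the origin. The greedy rule has the following immediate consequences.
\begin{itemize}
\item[(D1)] On each halfline, particles are removed in order of height, and only the lowest remaining one can attract a worker. So the evolution up to and including the removal of a particle does not depend on the particles above it on its halfline.
\item[(D2)] An entry at time $t$ lands at height $\rho_{t-}<R$. The first particle of a halfline can be removed only by an entry, so it has been removed by time $t$ if and only if its height is less than $\rho_t$.
\item[(D3)] A worker jumping from height $x$ advances if a particle remains in $(x,2x]$ on its halfline. It cannot advance beyond $2x+R$, since some remaining particle is within distance $x+R$ of it.
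\end{itemize}
If $R<\infty$, there are finitely many entries, by (D2). Each worker then stays on one halfline after its last entry, and its height tends to infinity. We say that it \emph{escapes} along that halfline.

\begin{lemma}\label{regular}
The event $G$ that the following three statements hold occurs whp.
\begin{itemize}
\item[(a)] Every halfline has at most $\log N$ particles in $[0,1]$.
\item[(b)] On every halfline, the marks of the particles in $[0,Y]$ sum to at most $B$. Every waiting time at the origin is at most $B$.
\item[(c)] No worker skips from a height above $Y$ at a time $t$ with $\rho_{t-}\le1$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $M=\log N$. A given halfline violates (a) with probability at most $1/\lceil M\rceil!=o(1/N)$. The sum $\Sigma$ in (b) satisfies $\EE e^{\Sigma/2}=e^Y$, so (b) fails with probability at most $Ne^{-Y}+ne^{-B}\to0$.

Suppose that (a) holds and that a worker skips from $(x,\tau)$ at a time $t$ with $\rho_{t-}\le1$. By (D2), at most $M$ workers have visited this halfline so far. By (D1) and (D3), they removed all its particles in $(x,2x]$ during the last $\tau$ units of time. So the number $Z_x$ of its long particles in $(x,2x]$ is at most $M(\tau+1)$.

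For fixed $x$, the variable $Z_x$ is Poisson with mean $x/e$. For an independent exponential $\tau$,
\[
\PP\big(Z_x\le M(\tau+1)\big)\le\EE e^{1-Z_x/M}=\exp\Big(1-\frac xe\big(1-e^{-1/M}\big)\Big)\le e^{1-x/(6M)}.
\]
By Mecke's formula, the probability that (a) holds and (c) fails is at most
\[
N\int_Y^\infty e^{1-x/(6M)}\,dx=6eNMe^{-M^2/6}\to0.\qedhere
\]
\end{proof}

\textbf{A sufficient condition for staying.} Let $m\ge1$. A particle $(x,\tau)$ is \emph{$m$-covered} if its halfline has at least $m$ particles in $(x,2x]$ with marks greater than $\tau$. A halfline is an \emph{$m$-trap} if all its particles in $[0,Y]$ are $m$-covered.

\begin{lemma}\label{trap}
On $G$, an $m$-trap that carries at least $m$ workers at some time does so at every later time $t$ with $\rho_{t-}\le1$.
\end{lemma}

\begin{proof}
By (c), a worker can leave only by skipping from an $m$-covered particle $(x,\tau)$. By (D1) and (D3), the $m$ covering particles were then removed during the last $\tau$ units of time. Their marks exceed $\tau$, so each of them is still occupied. Thus every departure leaves at least $m$ workers behind.
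\end{proof}

We build traps from two independent pieces. An \emph{$h$-cell} is an interval of heights $I=(a-h,a]\subset(0,1]$, where $a$ is a multiple of $h$. A halfline has
\begin{itemize}
\item an \emph{$m$-head in $I$} if it has exactly $m$ particles in $[0,a]$, and these all lie in $I$ and have marks in $(1,2]$;
\item an \emph{$m$-tail above $a$} if all its particles in $(a,Y]$ are $m$-covered, and it has at least $m$ particles in $(a,3a/2]$ with marks greater than $2$.
\end{itemize}
The first property depends only on the particles in $[0,a]$, and the second only on those above $a$. If $h\le a/4$, a halfline with both properties is an $m$-trap. With a constant $c_m>0$,
\begin{equation}\label{head}
\PP(\text{$m$-head in }I)=e^{-a}\,\frac{(e^{-1}-e^{-2})^mh^m}{m!}\ge c_mh^m .
\end{equation}
A direct computation (Lemma~\ref{lower}) gives, for fixed $m$ and $\gamma$,
\begin{equation}\label{tail}
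\inf_{r_\gamma\le a\le1}\PP(\text{$m$-tail above }a)\ge N^{-m\gamma-o(1)}.
\end{equation}

\textbf{A necessary condition for staying.} For $r>0$, put $y_j=(2^j-1)r$. A halfline is \emph{$(m,r)$-passable} if it has at least $m$ particles in each interval $(y_j,y_{j+1}]$, $j\ge1$. This depends only on its particles above $y_1=r$.

\begin{lemma}\label{pass}
If $R\le r$ and $m$ workers escape along a halfline, then it is $(m,r)$-passable.
\end{lemma}

\begin{proof}
Each of these workers makes its last entry below $y_1$ and then advances to infinity. Since $y_{j+1}=2y_j+r$, by (D3) it removes a particle in every $(y_j,y_{j+1}]$. Different workers remove different particles.
\end{proof}

The second computation (Lemma~\ref{upper}) gives a bound that matches \eqref{tail}:
\begin{equation}\label{passable}
\PP\big(\text{a given halfline is $(m,r_\gamma)$-passable}\big)\le N^{-m\gamma+o(1)}.
\end{equation}

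\section{Results on Distances and Times}\label{times}

We first locate the final radius of the cleaned region.

\begin{prop}\label{radius}
Whp, $2r_{\beta+\eps}<R\le r_{\beta-\eps}$.
\end{prop}

\begin{proof}
We work on $G$. Let $a=r_{\beta-\eps}$. By \eqref{head} and \eqref{tail}, the number of halflines with a $1$-head in $(3a/4,a]$ and a $1$-tail above $a$ is binomial with mean at least $N^{\alpha+\eps-o(1)}$. So whp there are more than $n$ of these $1$-traps. Suppose that $R>a$, and let $t$ be the first time that $\rho_t>a$. All these traps have been entered by time $t$, and $\rho_{t-}\le a\le1$. By Lemma~\ref{trap}, each carries a worker at time $t$, which is impossible.

Now let $r=r_{\beta+\eps/2}$, so that $r\ge2r_{\beta+\eps}$. If $R\le r$, then each halfline is entered at most $\log N$ times, by (a). By Lemma~\ref{pass}, at least $n/\log N$ halflines are then $(1,r)$-passable. By \eqref{passable}, the expected number of such halflines is at most $N^{\alpha-\eps/2+o(1)}$. Markov's inequality shows that $R>r$ whp.
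\end{proof}

In particular, whp the condition $\rho_{t-}\le1$ in Lemmas~\ref{regular} and~\ref{trap} holds at all times. In what follows we work on $G$ and on the event of Proposition~\ref{radius} whenever we argue deterministically. No probability is conditioned on these events.

\begin{prop}\label{time}
Whp, there is no entry after time $N^{\beta+3\eps}$.
\end{prop}

\begin{proof}
Let $h=N^{-\alpha+2\eps}$ and $r=r_{\beta+\eps}$. Whp, every $h$-cell contains the heights of at most $2Nh$ particles, counted over all halflines. Also whp, every $h$-cell in $[r,1]$ contains the $1$-head of some $1$-trap. Indeed, by \eqref{head} and \eqref{tail}, the expected number of such traps for each cell is at least $c_1Nh\,N^{-\beta-\eps-o(1)}=N^{\eps-o(1)}$. The rest of the proof is deterministic.

Let $S(t)$ be the number of entries after time $t$, and $W(t)$ the number of workers who make them. We claim that
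\begin{equation}\label{SW}
S(t)\le16Nh\,W(t)\qquad\text{and}\qquad S(t+B)\le S(t)-W(t).
\end{equation}
Both are trivial if $W(t)=0$, so assume that $W(t)\ge1$.

Let $K$ be the number of cells contained in the upper half of $[\rho_t,R)$. They lie in $[r,1]$, because $2r<R\le1$, and so they provide $K$ different traps. By (D2), each of these traps is entered, but only after time $t$. By Lemma~\ref{trap}, they are eventually all occupied at once, so $K\le W(t)$. The upper half has length at most $(K+2)h$, so $[\rho_t,R)$ is covered by at most $2K+6\le8W(t)$ cells. The entries after time $t$ land on distinct particles with heights in $[\rho_t,R)$. This proves the first inequality.

Next, take a worker counted by $W(t)$. Until its next entry, it either waits at the origin or, by (c), stays on one halfline at heights at most $Y$. By (b), that entry occurs by time $t+B$. This proves the second inequality.

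By \eqref{SW}, $S(t+B)\le\big(1-\frac1{16Nh}\big)S(t)$, and by (a), $S(0)\le N\log N<N^2$. Hence $S(t)=0$ for $t=B\lceil32Nh\log N\rceil=N^{\beta+2\eps+o(1)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th1} (I)]
All skips land below $R$, and whp $R\le r_{\beta-\eps}<x$. So $\sigma_x=\infty$ whp. The bound on $\theta_N$ follows from Proposition~\ref{time}, in which $\eps$ may be arbitrarily small.
\end{proof}

\section{Existence of Shared Halflines}\label{exist}

Here we prove Theorem~\ref{th2} (I), whose hypothesis reads $(2m-1)\beta<1$. Choose $\eps$ with $(2m-1)(\beta+4\eps)<1$, and put
\[
r=r_{\beta+\eps},\qquad T=N^{\beta+3\eps},\qquad h=N^{-\beta-4\eps}.
\]
We use only the $h$-cells contained in $[r,2r]$. There are at least $r/h-2$ of them, and $T=o(r/h)$. A \emph{candidate} is a halfline with an $m$-head in one of these cells. A candidate is \emph{loaded} if its $m$th particle is removed and, at that moment, it carries $m$ workers.

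\textbf{Step 1: many candidates are loaded.} Since $Nh^m$ is a positive power of $N$, by \eqref{head} whp each cell has at least $c_mNh^m/2$ candidates. Also whp, $R>2r$ and there is no entry after time $T$.

Take a candidate, with head in the cell $I$. Its first particle lies below $R$, so it is removed by an entry at some time $s\le T$. Suppose that its $m$th particle is removed by time $s+1$. The particles of the head are long, so all $m$ of them are occupied at that moment, and the candidate is loaded. Otherwise, $\rho_t\in I$ for all $t\in[s,s+1]$, so $I$ contains one of the numbers $\rho_1,\rho_2,\dots,\rho_{\lceil T\rceil}$.

Thus at most $\lceil T\rceil=o(r/h)$ cells have a candidate that is not loaded. Whp, the number of loaded candidates is therefore at least
\[
D=\lfloor c_mNrh^{m-1}/4\rfloor=N^{1-(m-1)(\beta+4\eps)-o(1)}.
\]

\textbf{Step 2: one of them is a trap.} List the loaded candidates in the order in which they are loaded. Let $E_j$ be the event that the list has at least $j$ members, and that none of the first $j$ has an $m$-tail above the right endpoint of its cell.

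Fix a halfline $l$ and a cell $I=(a-h,a]$. By (D1), the event
\[
E_{j-1}\cap\{\text{the $j$th member of the list is $l$, and its head is in $I$}\}
\]
is unaffected by any change to the particles of $l$ above $a$. So it is independent of the event that $l$ has an $m$-tail above $a$. By \eqref{tail}, the latter has probability at least $p=N^{-m(\beta+\eps)-o(1)}$, uniformly in $I$. Summing over $l$ and $I$ gives $\PP(E_j)\le(1-p)\PP(E_{j-1})$. Hence
\[
\PP(E_D)\le e^{-pD}\to0,\qquad\text{since}\quad pD\ge N^{1-(2m-1)(\beta+4\eps)}.
\]
Together with Step 1, this shows that whp some loaded candidate is an $m$-trap. By Lemma~\ref{trap}, it carries at least $m$ workers forever, and $A_m$ fails.\qed

\section{Nonexistence of Shared Halflines}\label{nonexist}

We turn to Theorem~\ref{th2} (II), where $(2m-1)\beta>1$. Choose $\eps$ with $(2m-1)(\beta-\eps)>1$, and put
\[
r=r_{\beta-\eps},\qquad h=N^{-\beta+\eps}.
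\]
Whp $R\le r$. Since $Nh=N^{\alpha+\eps}$, by \eqref{head} whp every $h$-cell contains the $1$-heads of more than $n(B+1)$ halflines. Recall that a $1$-head is a long first particle.

Suppose that these events occur and that $A_m$ fails. Then $m$ workers escape along some halfline $l$, which is $(m,r)$-passable by Lemma~\ref{pass}. Let $w$ be the one among them whose last entry comes first. Take any of the other $m-1$, and say that its last entry occurs at time $t$ and height $x\le r$. Let $x'$ be the height of the preceding particle of $l$, and $s<t$ the time of its removal. We show that $x-x'\le2h$.

At time $t$, the worker $w$ is on $l$ at a height at most $x'$. By (D1), it has not moved since time $s$, so $t-s\le B$ by (b). Hence at most $n(B+1)$ long particles are removed during $[s,t]$. On the other hand, $\rho_{s-}\le x'$ and $\rho_{t-}=x$. By (D2), all first particles with heights in $(x',x)$ are removed during $[s,t]$. So $(x',x)$ contains no $h$-cell, and $x-x'\le2h$.

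Thus $l$ has at most $\log N$ particles in $[0,r]$, and at least $m-1$ of the gaps between consecutive ones are at most $2h$. The gaps of a Poisson process are independent exponential variables, so a given halfline has this property with probability at most $(2h\log N)^{m-1}$. The property concerns only $[0,r]$, so it is independent of being $(m,r)$-passable. By \eqref{passable} and a union bound over $l$,
\[
\PP(A_m^c)\le o(1)+N(2h\log N)^{m-1}N^{-m(\beta-\eps)+o(1)}=o(1)+N^{1-(2m-1)(\beta-\eps)+o(1)},
\]
which tends to zero.\qed

\section{Auxiliary Results -- Dust on a Single Halfline}\label{aux}

It remains to check \eqref{tail} and \eqref{passable}, neither of which involves the workers. Fix $m\ge1$ and $\gamma>0$, and put $k=\sqrt{2\gamma\log_2N}$. Then
\[
r_\gamma=2^{-k},\qquad 2^{-k^2/2}=N^{-\gamma},\qquad \log Y=O(\log k),\qquad k\log k=o(\log N).
\]

\begin{lemma}\label{upper}
A halfline is $(m,r_\gamma)$-passable with probability at most $N^{-m\gamma+o(1)}$.
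\end{lemma}

\begin{lemma}\label{lower}
Uniformly in $a\in[r_\gamma,1]$, a halfline has an $m$-tail above $a$ with probability at least $N^{-m\gamma-o(1)}$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{upper}]
The interval $(y_j,y_{j+1}]$ has length $2^{j-k}$, so it contains $m$ or more particles with probability at most $2^{m(j-k)}$. These intervals are disjoint, and the product of the bounds over $1\le j\le k$ is $2^{-mk^2/2+O(k)}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lower}]
We place groups of $m$ particles at heights that almost double, giving each group larger marks than the one before. Put $u=1+1/k$, $L=\log Y$ and $a_j=a(2/u)^j$. As $N$ is large, $u^2\le2$ and $L\ge2$. Let $J$ be the first index with $a_J\ge Y$. Since $2^{-k}\le a\le1$,
\[
1\le J\le1+\frac{k+\log_2Y}{\log_2(2/u)}=k+O(\log k).
\]
In the plane of heights and marks, consider the boxes
\[
Q_j=I_j\times\Big(L+\frac jk,\;L+\frac{j+1}k\Big],\qquad I_j=(a_j,ua_j],\qquad 0\le j\le J.
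\]
We have $I_j\subset(a_j,a_{j+1}]$ and $I_{j+1}=(a_{j+1},2a_j]$. So the boxes are disjoint and lie in $Q=(a,2Y]\times(L,\infty)$. The mean number of particles in $Q$ is at most $2Ye^{-L}=2$. Let $H$ be the event that each box contains exactly $m$ particles and the rest of $Q$ contains none.

On $H$, the halfline has an $m$-tail above $a$. Indeed, $Q_0$ supplies $m$ particles in $(a,3a/2]$ with marks greater than $2$. A particle $(x,\tau)$ with $a<x\le Y$ has $x\in(a_j,a_{j+1}]$ for some $j<J$, and then $I_{j+1}\subset(x,2x]$. Either $\tau\le L$ or $(x,\tau)\in Q_j$, and in both cases the $m$ particles of $Q_{j+1}$ cover it.

Finally, $a_j\ge2^{j-J}Y$ and $J\le2k$, so the mean number of particles in $Q_j$ is
\[
\mu_j=\frac{a_j}{kY}\,e^{-j/k}\big(1-e^{-1/k}\big)\ge\frac{2^{j-J}}{15k^2}.
\]
Therefore
\[
\PP(H)\ge e^{-2}\prod_{j=0}^J\frac{\mu_j^m}{m!}\ge2^{-mJ(J+1)/2}\,e^{-O(k\log k)}\ge2^{-mk^2/2}\,e^{-O(k\log k)}=N^{-m\gamma-o(1)}.\qedhere
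\]
\end{proof}

\end{document}
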